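# Joint space, time and Reynolds number scaling of the energy dissipation in a dynamical cascade model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of impulsive energy release in turbulent fluids need a dissipation field that is intermittent in both space and time. We study a nonlinear viscous cascade that conserves energy locally, and in which the multipliers of the $p$-model are redrawn at $\gamma$ times the local eddy turnover rate. We prove that the moments of order $q>1$ of the dissipation, averaged over a length $r$ and a time $T$ at viscosity $\nu$, obey a single variational formula. The error in the exponents is $O(\gamma)$. The formula contains the $p$-model, the Borgas relation, Nelkin's Reynolds number scaling and the intermediate dissipation range, together with the crossovers between them. We also prove that, for every $\gamma>0$, the temporal exponents are anomalous and satisfy the Borgas relation exactly.

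## I. INTRODUCTION

At high Reynolds number, energy is dissipated in short and strongly localized bursts [1]. In systems such as the solar corona these bursts are far beyond the reach of direct simulation, and reduced models are needed. Lepreti, Carbone and Veltri [2] built one by distributing the energy increments of a shell model in space, with rules derived from the $p$-model [3]. Their simulations, at a Reynolds number near $10^5$, showed that $p$ can be tuned to reproduce measured spatial exponents. Temporal scaling and the dependence on viscosity were not determined.

Multifractal phenomenology makes predictions for both. Borgas [4] related temporal exponents to spatial ones. A fluctuating viscous cutoff [5] leads to Nelkin's scaling with the Reynolds number [6] and to an intermediate dissipation range [7]. These arguments assume that the cascade can be stopped at a local turnover time or at a local Reynolds number of order one.

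Existing models fall into three groups.

* Kinematic constructions [8–10] give space-time statistics but have no energy budget. Ruffenach and Chevillard [10], whose space-time multiplicative chaos is the most recent, leave open the construction of a field that reproduces the multifractal predictions in the viscous range.
* Dynamical models on a tree [11–14] and stochastic shell models [15] have an energy budget. Their anomalous exponents have been found numerically or perturbatively.
* Rigorous exponents are known for a steady solution of an inviscid tree model [16], for a specially designed shell model without space [17], and, to leading order in a small parameter, for a steady passive scalar [18].

We know of no model with a local energy budget for which the joint dependence on length, duration and viscosity has been derived. We derive it here, for a conservative version of Model B of Ref. [2], without assuming any cutoff. Section II recalls the ingredients and Section III defines the model. Section IV establishes three estimates, Section V states and proves the scaling laws, and Section VI discusses their scope.

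## II. BACKGROUND

### A. The $p$-model

Each segment divides its energy flux between its two halves, in the fractions $p$ and $1-p$, where $1/2<p<1$. The flux density is thus multiplied by $W=2p$ or $W=2(1-p)$ with equal probability. With all logarithms in base 2, the scaling function is

$$K(s)=\log\langle W^s\rangle=\log\frac{(2p)^s+(2-2p)^s}{2}. \tag{1}$$

For $s\ge1$ we have $K(s)\le(s-1)\log 2p$.

### B. Shell dynamics and local clocks

In Model B of Ref. [2], the two fractions are reassigned after one local turnover time of the parent segment. A related rule appears in Ref. [9]. The amount of energy moved is dictated by a global shell model, so that the gain of a segment need not be a loss of its parent.

We keep the local clock and take the flux from the closure of Kovasznay [19], in which an eddy gives up its energy at its own turnover rate. Unlike in the $p$-model, energy is then stored at every scale, and the flux is not a product of multipliers.

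## III. THE MODEL

The unit interval is divided into dyadic cells. A cell $v$ of level $n\ge1$ has size $1/k_n=2^{-n}$ and energy per unit mass $e_v\geq 0$. Its turnover rate, outgoing flux, dissipation and Reynolds number are

$$\omega_v=1/\tau_v=k_ne_v^{1/2},\quad \Pi_v=\omega_ve_v,\quad D_v=\nu k_n^2e_v,\quad Re_v=\Pi_v/D_v ,$$

with $0<\nu<1$. Equivalently,

$$\tau_v=k_n^{-2/3}\Pi_v^{-1/3},\qquad Re_v=\nu^{-1}k_n^{-4/3}\Pi_v^{1/3}. \tag{2}$$

If $v'$ is the parent of $v$, the energy evolves by

$$\frac{de_v}{dt}=W_v\Pi_{v'}-\Pi_v-D_v . \tag{3}$$

Two sisters carry the multipliers $2p$ and $2(1-p)$, so the daughters receive exactly what the parent emits. The assignment is redrawn with a fair coin at the rate $\gamma\omega_{v'}(t)$.

The injected flux $\Pi_0(t)$ is any stationary signal of mean 1, with values in $[1/B,B]$, independent of the coins. It may be constant, or a bounded function of a shell model signal. We set $\omega_0=\Pi_0^{1/3}$.

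**Stationary state.** We construct it level by level. Give each pair of sisters an independent stationary process $w(\sigma)$, redrawn at rate $\gamma$, and set $W_v(t)=w(\int_0^t\omega_{v'})$. Since the losses in Eq. (3) increase with $e_v$, there is a unique nonnegative solution bounded on the whole time axis. It is bounded away from zero, depends only on the past of the inflow, and attracts all other nonnegative solutions.

All branches of the tree have the same law, and along a branch we label variables by their level. Stationarity of $w$ gives the following property.

**(I)** *At any fixed time, $W_n$ is a fair coin, independent of the entire history of the levels $j<n$.*

In Eq. (3), $\Pi_n+D_n$ cannot exceed the supremum of the inflow. Hence

$$\Pi_n+D_n\le B(2p)^n,\qquad e_n\le B^{2/3}p^{2n/3},\qquad \Pi_n\le (B/\nu)^{3/2}2^{-n/2}, \tag{4}$$

where the last bound follows from $D_n\le B2^n$. By (I), $\langle\Pi_n\rangle+\langle D_n\rangle=\langle\Pi_{n-1}\rangle$. Thus $\langle\Pi_n\rangle\le1$, and $\langle\Pi_n\rangle\to1$ as $\nu\to0$.

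**Dissipation.** The field $\varepsilon(x,t)$ is the sum of $D_v(t)$ over the cells containing $x$. Its mean is 1 for every $\nu$. We write $\varepsilon_{r,T}$ for its average over a cell of size $r=2^{-m}$, $m\ge1$, and over the interval $[0,T]$. The values $r=0$ (that is, $m=\infty$) and $T=0$ mean that the corresponding average is not taken.

## IV. ANALYTICAL PROCEDURE

Fix $q>1$ and let $\|Y\|=\langle|Y|^q\rangle^{1/q}$. The positive constants $c$ and $C$ depend only on $p$, $B$ and the order of the moment, unless stated otherwise. Covering a large box by small ones, Minkowski's inequality gives

$$\|\varepsilon_{r',T'}\|\le2\|\varepsilon_{r,T}\|\qquad(r'\ge r,\ T'\ge T). \tag{5}$$

### A. Lower bound on the dissipation

The first estimate says that half the energy of an eddy is dissipated inside its cell within a fixed number of turnover times. The argument resembles the blow-up proofs for dyadic models [20].

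**Lemma 1.** *For all $\gamma>0$, $n\ge1$ and $T>0$,*

$$\|\varepsilon_{2^{-n},T}\|\ge\frac1{2T}\,\big\|e_n\mathbf 1\{\tau_n\le T/512\}\big\|. \tag{6}$$

*Proof.* Let $E$ and $\tau$ be the energy and turnover time of the cell at $t=0$. Let $y_j,f_j,d_j$ be the means of $e,\Pi,D$ over its descendants of level $n+j$, $j\geq0$. By convexity, $f_j\ge k_{n+j}y_j^{3/2}$.

Put $Q_j(t)=\int_0^tf_j$, $Q_{-1}=E$ and $\Delta_j=\int_0^{512\tau}d_j$. For $t\le512\tau$, Eq. (3) gives

$$y_j\ge Q_{j-1}-Q_j-\Delta_j .$$

Suppose that $\sum_j\Delta_j<E/2$, and define

$$\delta_j=2^{-j/2}E/16,\qquad b_j=E-\sum_{i\le j}(\Delta_i+\delta_i)>E/4,\qquad t_j=64\tau\sum_{i\le j}2^{-i/4}<512\tau ,$$

with $b_{-1}=E$ and $t_{-1}=0$. We show by induction that $Q_j(t_j)\ge b_j$. If this fails first at $j$, then $y_j>\delta_j$ throughout $[t_{j-1},t_j]$. In that case

$$Q_j(t_j)\ge(t_j-t_{j-1})k_{n+j}\delta_j^{3/2}=E\ge b_j,$$

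which is a contradiction.

So $Q_j(512\tau)>E/4$ for every $j$, contrary to the last bound in Eq. (4). Hence $\sum_j\Delta_j\ge E/2$, and Eq. (6) follows. ∎

### B. Upper bound on the dissipation

Let $0\le T<1$, and set

$$L=\log\frac2{\max(\nu,T)},\qquad N=\lceil C_0L\rceil,\qquad\theta=1/N,\qquad\Gamma=1+1/\gamma ,$$

where $C_0=\max\{3,\,3/(2\log(1/p))\}$. Define the truncated flux

$$\Phi_v=\Pi_v\,\min(1,\tau_v/T)^{(q-1)/q}\,\mathbf 1\{Re_v>\theta\}.$$

For a cell variable $F$, let $[F]_n$ be its mean over the level-$n$ cells that meet the averaging cell. For $n\le m$ there is just one such cell. Let $\bar F_n$ be the average of $[F]_n$ over $[0,T]$.

**Lemma 2.** *For all $\gamma>0$,*

$$\|\varepsilon_{r,T}\|\le C\,\Gamma L^3(1+S),\qquad S=\max_{1\le n\le N}\|[\Phi]_n\|. \tag{7}$$

*Proof.* Write $I_v=W_v\Pi_{v'}$ and $A_n=\|\bar\Pi_n\|$. For $n>m$, conservation gives $\bar I_n=\bar\Pi_{n-1}$.

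*Step 1: viscosity.* Since $\dot e_v\le I_v-\nu k_n^2e_v$, we have

$$D_v(t)\le\int_0^\infty\nu k_n^2\exp(-\nu k_n^2t')\,I_v(t-t')\,dt' .$$

By stationarity and Minkowski's inequality,

$$\|\bar D_n\|\le\|\bar I_n\|\le2A_{n-1}. \tag{8}$$

*Step 2: the redraws.* Let $2\le n\le m$ and $T>0$. Let $J(t)\in\{0,1\}$ be a function of $e_{n-1}(t)$. We claim that

$$\Big\|\frac1T\int_0^T(W_n-1)\Pi_{n-1}J\,dt\Big\|^2\le C\,\Gamma A_{n-1}\big\|\Pi_{n-1}(\tau_{n-1}/T)^{(q-1)/q}J\big\|. \tag{9}$$

Let $P_i$ be the integral of $\Pi_{n-1}J/T$ over the part of $[0,T]$ between two consecutive redraws of $W_n$. Given the levels $j<n$ and the redraw times, the quantity on the left is $(2p-1)\sum\pm P_i$, with independent signs. The Khintchine and Cauchy–Schwarz inequalities bound its squared norm by

$$C\,\Big\|\sum P_i\Big\|\,\|\max P_i\|\le CA_{n-1}\Big\langle\sum P_i^q\Big\rangle^{1/q}.$$

In the clock $d\sigma=\omega_{n-1}dt$ we have $P_i=T^{-1}\int e_{n-1}J\,d\sigma$, and the redraws form an independent Poisson process of rate $\gamma$. The length $\ell$ of the interval covering a given $\sigma$ satisfies $\langle\ell^{q-1}\rangle=C\gamma^{1-q}$. Hölder's inequality on each interval then gives

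$$\Big\langle\sum P_i^q\Big\rangle\le C(\gamma T)^{1-q}\langle e_{n-1}^q\omega_{n-1}J\rangle .$$

Since $e^q\omega=\Pi^q\tau^{q-1}$, this proves Eq. (9).

*Step 3: levels $n\le N$.* Call a cell *active* if $\tau_v<T$ and $Re_v>\theta$. This means $e_v>e_n^*$ for a constant $e_n^*$. An inactive cell has $\Pi_v\le\Phi_v+\theta D_v$. For the active part, integrating the equation for $(e_v-e_n^*)_+$ gives

$$\frac1T\int_0^T\Pi_v\mathbf 1_{\rm active}\,dt\le\frac1T\int_0^TI_v\,dt+\Phi_v(0).$$

If $T=0$, no cell is active. Using Eq. (8), in every case

$$A_n\le\|\bar I_n\|+2S+2\theta A_{n-1}.$$

For $2\le n\le m$, split $\bar I_n-\bar\Pi_{n-1}$ according to the state of the parent. The inactive part has norm at most $S+2\theta A_{n-2}$. By Eq. (9), the active part has norm at most

$$C(\Gamma A_{n-1}S)^{1/2}\le\theta A_{n-1}+CN\Gamma S .$$

Therefore, for $2\le n\le N$,

$$A_n\le(1+5\theta)\max(A_{n-1},A_{n-2})+CN\Gamma S .$$

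Since $A_0,A_1\le2B$, it follows that $A_n\le C(1+N^2\Gamma S)$. By Eq. (8), these levels obey the bound (7).

*Step 4: levels $n>N$.* If $\nu\ge T$, Eqs. (4) and (8) bound their total contribution by $C\nu^{-3/2}2^{-N/2}\le C$.

If $T>\nu$, then $p^{2N/3}\le T$, so $e_n/T\le Cp^{2(n-N)/3}$. Take $J=1$ in Eq. (9). Since $\langle\Pi_{n-1}\rangle\le1$,

$$\big\|\Pi_{n-1}(\tau_{n-1}/T)^{(q-1)/q}\big\|^q=\langle\Pi_{n-1}(e_{n-1}/T)^{q-1}\rangle\le Cp^{2(n-N)(q-1)/3}.$$

Now average Eq. (3) over the box and sum over levels. With $A^*=\sup_{n\ge N}A_n$, which is finite by Eq. (4),

$$\Big\|\bar\Pi_n+\sum_{j=N+1}^n\bar D_j\Big\|\le A_N+C+C(\Gamma A^*)^{1/2}.$$

Thus $A^*\le C(A_N+\Gamma)$, and the same bound holds for $\|\sum_{j>N}\bar D_j\|$. ∎

### C. Comparison with the $p$-model

Along a branch, let $X_n=W_1\cdots W_n$ and $Z_n=\Pi_n/X_n$. Let $\tau_n^0$ and $R_n$ be the quantities in Eq. (2) with $\Pi_n$ replaced by $X_n$. Then

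$$\tau_n=\tau_n^0Z_n^{-1/3},\qquad Re_n=R_nZ_n^{1/3},\qquad R_n\le R_{n-1}/2,\qquad\tau_n^0\le\lambda\tau_{n-1}^0, \tag{10}$$

where $\lambda=[8(1-p)]^{-1/3}$. Note that $\lambda<1$ when $p<7/8$.

A subscript $u$ denotes conditioning on the word $(W_1,\dots,W_n)=u$. By (I), all words are equally likely, and the conditional law of $Z_j$ depends only on the first $j$ letters.

**Lemma 3.** *Let $s\ge1$.*

*(a) For all $\gamma>0$, $\langle\Pi_n^s\rangle\le B^s2^{nK(s)}$.*

*If $p<7/8$ and $\gamma\le c$, then for every word $u$:*

*(b) $\langle Z_n^s\rangle_u\le B^s2^{C\gamma n}$, uniformly for $s$ in a bounded range.*

*(c) If $R_n\ge C2^{C\gamma n}$, then $\mathrm{Prob}_u(Z_n\ge z_n)\ge z_n$, where $z_n=c\,2^{-C\gamma n}$.*

*Proof.* (a) A primitive of $\Pi_n^{s-1}$ with respect to $e_n$ has constant mean. Hence $\langle\Pi_n^s\rangle\le\langle\Pi_n^{s-1}W_n\Pi_{n-1}\rangle$. Hölder's inequality and (I) give $\langle\Pi_n^s\rangle\le2^{K(s)}\langle\Pi_{n-1}^s\rangle$.

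(b) For a fixed word $u$, with product $X_u$, put

$$g_u=\frac2{3s-1}\,\frac{e_n\Pi_n^{s-1}}{X_u^s}.$$

On the word $u$, this equals $2\tau_n^0Z_n^{s-1/3}/(3s-1)$, and $dg_u/de_n=Z_n^{s-1}/X_u$. Letter $j$ changes at the rate $\gamma\omega_{j-1}/2$. Let $u^j$ be $u$ with that letter changed. Stationarity of $g_u$ times the indicator of $u$ reads

$$\big\langle Z_n^{s-1}(Z_n-Z_{n-1})+Z_n^{s-1/3}/R_n\big\rangle_u=\frac\gamma2\sum_{j=1}^n\Big(\langle\omega_{j-1}g_u\rangle_{u^j}-\langle\omega_{j-1}g_u\rangle_u\Big). \tag{11}$$

The left side is at least $\langle Z_n^s-Z_{n-1}^s\rangle_u/s$. We have $g_u\le7^sg_{u^j}$, and Eq. (10) gives $\omega_i\tau_n^0\le\lambda^{n-i}Z_i^{1/3}$ for $i<n$.

Let $M_n$ be the maximum of $\langle Z_i^s\rangle_u$ over all words and all $i\le n$. Dropping the negative terms on the right of Eq. (11) and applying Hölder's inequality, we obtain

$$M_n\le M_{n-1}+\frac{7^s\lambda}{2(1-\lambda)}\,\gamma M_n .$$

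Since $M_0\le B^s$, this proves (b).

(c) Put $a_j=\langle Z_j\rangle_u$, so that $a_0=1$. Take $s=1$ in Eq. (11) at level $j$, and now drop the positive terms on the right. This gives

$$a_{j-1}-a_j\le\frac{a_j^{2/3}}{R_j}+\frac\gamma2\sum_{i<j}\lambda^{j-i}a_i^{1/3}a_j^{2/3}. \tag{12}$$

Let $c_1=\lambda/[2(1-\lambda^{2/3})]$ and $R_*=12/(1-\lambda)$. Assume that $c_1\gamma\le(1-\lambda)/2$ and $R_n\ge R_*2^{c_1\gamma n}$. We prove by induction that

$$a_j\ge(1-c_1\gamma-y_j)\,a_{j-1},\qquad y_j=2^{j-n+1}/R_* ,\qquad j\le n.$$

Each factor is at least $\lambda$, and also at least $(1-c_1\gamma)(1-2y_j)$. The steps before $j$ therefore give

$$a_i\le\lambda^{-(j-1-i)}a_{j-1}\quad(i<j),\qquad a_{j-1}\ge4^{-c_1\gamma n}/3 .$$

If $a_j\ge a_{j-1}$ there is nothing to prove. Otherwise these bounds, with $R_j\ge2^{n-j}R_n$, show that the two terms in Eq. (12) are at most $y_ja_{j-1}$ and $c_1\gamma a_{j-1}$. This closes the induction.

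Thus $a_n\ge4^{-c_1\gamma n}/3$. The Paley–Zygmund inequality gives $\mathrm{Prob}_u(Z_n\ge a_n/2)\ge a_n^2/(4\langle Z_n^2\rangle_u)$, and (c) follows from (b). ∎

## V. ANALYSIS OF THE SPATIO-TEMPORAL INTERMITTENCY

The equal-time and temporal exponents of the model are defined by

$$K_\gamma(s)=\limsup_{n\to\infty}\frac1n\log\sup_\nu\langle\Pi_n^s\rangle,\qquad\chi_\gamma(q)=\limsup_{T\to0}\frac{\log\sup_\nu\langle\varepsilon_{0,T}^q\rangle}{\log(1/T)} .$$

The velocity $e_n^{1/2}$ then has the exponents $\zeta_s=s/3-K_\gamma(s/3)$. The function $K_\gamma$ is finite and convex for $s\geq0$, and vanishes at $0$ and $1$. In particular it is continuous and nondecreasing for $s\ge1$.

### A. Joint scaling law

Consider the triples $\alpha,\beta,\kappa\ge0$ that satisfy

$$K\Big(q+\frac{\kappa-\beta}3\Big)\le\alpha+\frac{2\beta}3+\frac{4\kappa}3 , \tag{13}$$

and define

$$G_q(r,T,\nu)=\min\,r^{-\alpha}\,T^{-\beta}\,\nu^{-\kappa} \tag{14}$$

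over this convex set. We take $\alpha=0$ if $r=0$, and $\beta=0$ if $T=0$.

**Theorem 1.** *Let $1/2<p<7/8$ and $q>1$. There are $\gamma_*>0$ and $C$, depending only on $p,q,B$, such that for all $0<\gamma\le\gamma_*$, all $r$, all $0\le T<1$ and all $0<\nu<1$,*

$$\big|\log\langle\varepsilon_{r,T}^q\rangle-\log G_q(r,T,\nu)\big|\le C\big(\gamma L+\log L+\log(1/\gamma)\big). \tag{15}$$

*Also, for each $s>0$, $K_\gamma(s)=K(s)+O(\gamma)$ as $\gamma\to0$.*

When $r$, $T$ and $\nu$ are powers of one small parameter, the exponent is therefore that of $G_q$, up to $O(\gamma)$. It is exactly that of $G_q$ if $\gamma\to0$ more slowly than any power of the parameter. For $\gamma=\min(\gamma_*,1/L)$, only logarithmic factors remain.

*Proof of the upper bound.* The triples $(0,q-1,0)$ and $(0,0,q-1)$ satisfy Eq. (13). We may therefore choose a minimizer with $\beta,\kappa\le q-1$, so that $s=q+(\kappa-\beta)/3$ lies in $[1,4q/3]$. For every cell,

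$$\Phi_v^q\le\theta^{-\kappa}\,\Pi_v^q(\tau_v/T)^\beta Re_v^\kappa . \tag{16}$$

For $n\le m$, Eq. (2), Lemma 3(a) and Eq. (13) give

$$\|[\Phi]_n\|^q\le C\theta^{-\kappa}T^{-\beta}\nu^{-\kappa}\,2^{n[K(s)-2\beta/3-4\kappa/3]}\le C\theta^{-\kappa}G_q .$$

For $n>m$, let $v$ run over the level-$n$ descendants of the averaging cell. The weights $\pi_v=2^{m-n}X_v/X_m$ add up to 1. By convexity and Eqs. (10) and (16),

$$[\Phi]_n^q\le X_m^q\sum_v\pi_v(\Phi_v/X_v)^q\le\theta^{-\kappa}X_m^q(\tau_m^0/T)^\beta R_m^\kappa\sum_v\pi_vZ_v^s .$$

Condition each term on the word of $v$ and apply Lemma 3(b). For $n\le N$ this gives $\|[\Phi]_n\|^q\le C\theta^{-\kappa}2^{C\gamma N}G_q$. Since $G_q\ge1$, Lemma 2 gives the upper bound.

*Proof of the lower bound.* For real $x,y\ge0$, put

$$n=x+y,\qquad h=x\log2p+y\log(2-2p),\qquad F=nH(x/n)-n+qh,$$

where $H$ is the binary entropy. Maximize the concave function $F$ under the linear constraints

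$$n\le\log\frac1r,\qquad\frac{2n+h}3\le\log\frac1T,\qquad\frac{4n-h}3\le\log\frac1\nu . \tag{17}$$

Introduce Lagrange multipliers $\alpha,\beta,\kappa\geq0$. Since $\max_{x+y=1}[H(x)-1+sh]=K(s)$, the Lagrangian is bounded above exactly when Eq. (13) holds. The constraints are strictly feasible, so convex duality gives $\max F=\log G_q$.

Because $p<7/8$, all coefficients of $x$ and $y$ in Eq. (17) are positive. Hence $n\le CL$, and rounding a maximizer down to integers keeps it feasible. The words with $x$ large and $y$ small multipliers then have $n\le m$, $\tau_n^0\ge T$ and $R_n\ge1$. By Stirling's formula,

$$\binom nx2^{-n}X_n^q\ge cL^{-C}G_q .$$

Next remove letters one at a time, always of the more frequent kind. Each removal preserves Eq. (17), at least doubles $R_n$, and costs at most a factor $2^q$ in the last inequality. After at most $C(1+\gamma L)$ removals, either Lemma 3(c) applies or the word is empty. In the second case the bound $\langle\varepsilon_{r,T}^q\rangle\ge1$ suffices.

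In the first case take $T'=512\,\tau_n^0z_n^{-1/3}\ge T$. On the event $Z_n\ge z_n$ we have $\tau_n\le T'/512$ and $e_n/T'\ge X_nz_n/512$. Equations (5) and (6) then give

$$\langle\varepsilon_{r,T}^q\rangle\ge c\binom nx2^{-n}X_n^qz_n^{q+1}\ge cL^{-C}2^{-C\gamma L}G_q .$$

Finally, $\langle\Pi_n^s\rangle=\langle X_n^s\langle Z_n^s\rangle_u\rangle$. Lemma 3(b), with Jensen's inequality if $s<1$, bounds this from above. Lemma 3(c), with $\nu$ small, bounds it from below. Together they give $K_\gamma(s)=K(s)+O(\gamma)$. ∎

### B. Arbitrary redraw rate

The next two results need no small parameter. In this subsection constants may also depend on $\gamma$.

**Theorem 2.** *For all $1/2<p<1$, $\gamma>0$ and $q>1$, the exponent $\chi=\chi_\gamma(q)$ is the unique root in $[0,q-1]$ of*

$$K_\gamma(q-\chi/3)=2\chi/3,\qquad\text{that is,}\qquad\zeta_{3q-\chi}=q-\chi . \tag{18}$$

This is the relation predicted by Borgas [4]. Reference [21] gives a related phenomenological argument for a shell model.

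*Proof.* The function $K_\gamma(q-\beta/3)-2\beta/3$ is continuous and strictly decreasing in $\beta\in[0,q-1]$. It is nonnegative at $0$, and negative at $q-1$ by Lemma 3(a). Let $\beta_*$ be its root.

For $r=0$ and $\beta_*<\beta\le q-1$, Eq. (16) with $\kappa=0$ gives

$$S^q\le T^{-\beta}\sup_{n,\nu}2^{-2n\beta/3}\langle\Pi_n^{q-\beta/3}\rangle\le CT^{-\beta}.$$

Since $L\le\log(2/T)$ for every $\nu$, Lemma 2 implies $\chi_\gamma\le\beta_*$.

For the converse, apply Eq. (6) to each range $2^{-10}T<\tau_n\le2^{-9}T$, with $T=1/2,1/4,\dots$ In such a range $e_n\ge2^{-10}T\,\Pi_n$. Only $O(n)$ ranges occur, since $\tau_n\ge c2^{-n}$. On the remaining event $\tau_n>2^{-10}$, the quantity $\Pi_n^q\tau_n^\beta=k_n^{-2q}\tau_n^{\beta-3q}$ is bounded. Hence, for $0\le\beta\le q-1$,

$$2^{-2n\beta/3}\langle\Pi_n^{q-\beta/3}\rangle=\langle\Pi_n^q\tau_n^\beta\rangle\le C+Cn\sup_{0<T<1}T^\beta\langle\varepsilon_{2^{-n},T}^q\rangle . \tag{19}$$

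If $\beta>\chi_\gamma$, Eq. (5) shows that the supremum is bounded uniformly in $n$ and $\nu$. Then $K_\gamma(q-\beta/3)\le2\beta/3$, so $\beta\ge\beta_*$. As $\chi_\gamma\ge0$, we conclude that $\chi_\gamma=\beta_*$. ∎

Storage smooths the flux, and might be expected to erase the intermittency when the redraws are fast. In that case Eq. (18) would be empty. The following result excludes this.

**Theorem 3.** *For all $1/2<p<1$ and $\gamma>0$, we have $0<K_\gamma(s)\le K(s)$ for $s>1$, and $K_\gamma(s)<0$ for $0<s<1$. For $q>1$, $\chi_\gamma(q)>0$ and*

$$\limsup_{r\to0}\frac{\log\sup_\nu\langle\varepsilon_{r,0}^q\rangle}{\log(1/r)}\ge K_\gamma(q)>0 .$$

*Proof.* The idea is to weight the energy budget by a slowly varying function that is correlated with the multipliers.

Write $w(\sigma)=1+(2p-1)\xi(\sigma)$, with $\xi=\pm1$. Cut the clock axis into blocks of length $2\Lambda$, with an independent uniform offset. On each block let $\varphi$ be the tent function of height $\Lambda$, and put

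$$f=\varphi\ \mathrm{sign}\int_{\rm block}\varphi\,\xi\,d\sigma .$$

The pair $(f,\xi)$ is stationary, and $|f|\le\Lambda$, $|f'|\le1$, $\langle f\rangle=0$. The redraws split a block into $\mathcal N$ intervals, with $\langle\mathcal N\rangle=1+2\gamma\Lambda$. The Khintchine, Cauchy–Schwarz and Jensen inequalities give

$$\langle f\xi\rangle=\frac1{2\Lambda}\Big\langle\Big|\int_{\rm block}\varphi\,\xi\,d\sigma\Big|\Big\rangle\ge c\Lambda\langle\mathcal N^{-1/2}\rangle\ge\frac{c\Lambda}{\sqrt{1+2\gamma\Lambda}} ,$$

with an absolute constant $c$. Fix $\Lambda$ so large that $b=\langle fw\rangle\ge5$.

Let $f_j(t)$ be this function at level $j$ of a branch, evaluated in the clock of $W_j$. Property (I) holds for the pairs $(W_j,f_j)$. For $|\eta|\le1/(2\Lambda)$, define

$$\Psi_n=\prod_{j=1}^n(1+\eta f_j),\qquad a_n=\langle\Psi_n\Pi_n\rangle ,\qquad a_0=1 .$$

The product $\Psi_ne_n$ is stationary and Lipschitz in time, so its derivative has mean zero. We have

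$$|\dot\Psi_n|\le2|\eta|\Psi_n\sum_{i<n}\omega_i,\qquad\omega_ie_n=4^{-(n-i)/3}\Pi_i^{1/3}\Pi_n^{2/3},\qquad\langle\Psi_n\Pi_i\rangle=a_i .$$

Equation (3) and Hölder's inequality therefore give

$$\big|a_n+\langle\Psi_nD_n\rangle-(1+b\eta)a_{n-1}\big|\le2|\eta|\sum_{i<n}4^{-(n-i)/3}a_i^{1/3}a_n^{2/3}. \tag{20}$$

*Case $s>1$.* Take $\eta>0$. Let $\nu\to0$ along a sequence on which every $a_n$ converges; the term containing $D_n$ then vanishes. Note that $\sum_{l\ge1}4^{-l/3}<2$. If $a_0\le\dots\le a_{n-1}$, Eq. (20) implies

$$(1+5\eta)a_{n-1}\le(1+4\eta)\max(a_n,a_{n-1}).$$

By induction, $a_n\ge[(1+5\eta)/(1+4\eta)]^n$. On the other hand, Hölder's inequality and $\langle f\rangle=0$ give

$$a_n\le\sup_\nu\langle\Pi_n^s\rangle^{1/s}\,[1+O(\eta^2)]^n .$$

Taking $\eta$ small proves $K_\gamma(s)>0$. The upper bound is Lemma 3(a).

*Case $0<s<1$.* Take $\eta=-\delta$, with $\delta>0$ small. We claim that $a_n\le(1-\delta)^n$ for every $\nu$. At a first failure, the right side of Eq. (20) is at most $4\delta a_n$. Then

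$$(1-4\delta)a_n\le(1-5\delta)(1-\delta)^{n-1}\le(1-4\delta)(1-\delta)^n,$$

a contradiction. Hölder's inequality now gives

$$\langle\Pi_n^s\rangle\le a_n^s\,\langle\Psi_n^{-s/(1-s)}\rangle^{1-s}\le[1-s\delta+O(\delta^2)]^n ,$$

so $K_\gamma(s)<0$.

The last two statements follow from Eq. (18), and from Eqs. (19) and (5) with $\beta=0$. ∎

### C. Limiting cases and comparison with experiment

Let $K^*(h)=\sup_s[sh-K(s)]$. Carrying out the minimization in Eq. (14) gives the following regimes.

*Instantaneous averages ($T=0$).* For $r\ge\nu^{3/(4-K'(q))}$ we find $G_q=r^{-K(q)}$, the $p$-model law. At smaller $r$ there is an intermediate dissipation range [7], in which

$$G_q=r^{-[qh-K^*(h)]},\qquad h=4-3\,\frac{\log\nu}{\log r}. \tag{21}$$

This range ends when the optimal $\alpha$ reaches zero. Beyond that point $G_q=\nu^{-\kappa}$, with $K(q+\kappa/3)=4\kappa/3$, which is Nelkin's law [6].

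*Space-time boxes ($T=r^z$, $\nu\le r^2$).* Let $\chi$ solve Eq. (18) with $K$ in place of $K_\gamma$. Then

$$G_q=\begin{cases}T^{-\chi},&3z\le2+K'(q-\chi/3),\\ r^{-K(q)},&3z\ge2+K'(q),\\ r^{-[qh-K^*(h)]}\ \text{ with } h=3z-2,&\text{in between.}\end{cases} \tag{22}$$

Between the temporal and spatial laws there is thus a window in which the exponent is a nonlinear function of $z$. Its position depends on $q$, so no single dynamic exponent relates time to length.

The ratio $\chi/K(q)$ tends to $3/[2+K'(1)]$ as $q\to1$, and to $3/(2+\log2p)$ as $q\to\infty$. For $p=0.7$ these limits are 1.42 and 1.21. For $p=0.7$ and $q=2$, the spatial, temporal and viscous exponents are 0.21, 0.28 and 0.17.

The agreement with experiment required $p\gtrsim0.9$ in Model A and $p\simeq0.8$ in Model B of Ref. [2]. Here, for small $\gamma$, it is obtained at the value $p=0.7$ of Ref. [3], as Table I shows.

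**TABLE I.** Limiting exponents $\zeta_s=s/3-K(s/3)$ for $p=0.7$, and the wind tunnel values quoted in Ref. [2].

| $s$ | model, $\gamma\to0$ | wind tunnel |
|---|---|---|
| 1 | 0.361 | $0.37\pm0.01$ |
| 2 | 0.694 | $0.70\pm0.01$ |
| 3 | 1 | 1.00 |
| 4 | 1.282 | $1.28\pm0.02$ |
| 5 | 1.543 | $1.54\pm0.03$ |

## VI. CONCLUSIONS

We have derived the joint dependence of the dissipation moments on length, duration and viscosity in a nonlinear cascade that conserves energy locally. The temporal cutoff and the fluctuating viscous cutoff, which multifractal phenomenology postulates, follow here from the evolution equation. For moments of order $q>1$, and in a hierarchical geometry, the model provides a field of the kind asked for in Ref. [10]. The dissipation is intermittent in space and time at every redraw rate, and the Borgas relation holds exactly.

The results have definite limits. At fixed $\gamma$, the full formula (15) is proved only for small $\gamma$, with an error $O(\gamma)$ in the exponents. The exponents in Theorems 2 and 3 are defined as upper limits. The closure is phenomenological and has no backscatter, and we make no claim about the Navier–Stokes equations.

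There is also no sweeping, so time should be read in a frame moving with the eddies. Recent simulations of real flows question the bridge relation as an identification along single trajectories [22], whereas Theorem 2 concerns moments. The crossover (22) offers a way to test the relation at that level, using dissipation averaged over co-moving space-time boxes.
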